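# Squeezed ensembles and a quartic-root bound on dynamic roughening in the isotropic Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethe-ansatz and numerical evidence suggests that the isotropic Heisenberg chain, prepared in a product of spin singlets, relaxes to a squeezed ensemble with sub-extensive magnetic fluctuations. We prove that the fluctuations remain sub-extensive at all times, and we bound their exponents. For every periodic product of singlet blocks, the variance of the magnetization of $\ell$ consecutive spins at time $t$ grows no faster than $\min(\ell,t)^{1/2}$, up to a logarithmic factor. The roughness and growth exponents are therefore at most $1/4$, and every late-time limit has zero spin susceptibility. This rules out the previously fitted roughness exponent $0.38$ as an asymptotic value, as well as diffusive Family–Vicsek scaling. The proof assumes neither the string hypothesis nor equilibration. It rests on a conserved Lyapunov exponent of the monodromy matrix, and a solvable example shows that $1/4$ is the best exponent this conservation law allows.

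*Introduction.—* After a quench, subsystems of an integrable chain are expected to relax to a generalized Gibbs ensemble (GGE) fixed by the conserved charges [1,2]. In a canonical GGE, the variance of a subsystem's magnetization is proportional to its length. Cecile, De Nardis and Ilievski [3] argued that certain initial states never build up such fluctuations, and called the resulting ensembles *squeezed*. They left the exponents governing these ensembles as an open problem.

We take up this problem for the isotropic chain,

$$H=\sum_j \mathbf S_j\cdot\mathbf S_{j+1}.\tag{1}$$

The initial state is $\Psi=\psi\otimes\psi\otimes\cdots$, where $\psi$ is any total-spin singlet of $b$ adjacent sites. The dimer state has $b=2$. Let $Q_\ell$ be the sum of $S^z_j$ over an interval of $\ell$ sites, and let $W^2(\ell,t)=\langle\Psi(t)|Q_\ell^2|\Psi(t)\rangle$. The Family–Vicsek hypothesis [4–6] reads

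$$W(\ell,t)\sim \ell^{\zeta}F(t/\ell^{z}),\tag{2}$$

with $F(\infty)=1$, $F(y)\sim y^\beta$ at small $y$, and $\beta=\zeta/z$.

For the dimer state, Ref. [3] inferred a vanishing susceptibility from the thermodynamic Bethe ansatz. Its simulations, with $\ell\le29$, gave $\zeta\approx0.38$ and a growth $W^2\sim t^{1/2}$, which was read as diffusive. Later theory does not cover this case. The hydrodynamic treatment of counting statistics in Ref. [7] presupposes extensive initial fluctuations, and the rigorous transport bounds of Ref. [8] concern infinite temperature.

Below, $C$ denotes a constant that depends only on $\psi$ and may change from line to line.

**Theorem.** *In the infinite chain, for all $\ell\ge1$, all real $t$ and all $k\ge2$,*

$$\mathrm{Prob}_t\big(|Q_\ell|\ge k\big)\le C\,\ell\,\frac{(\ln k)^3}{k^4},\tag{3}$$

*and*

$$W^2(\ell,t)\le C\,m^{1/2}(\ln m)^{3/2},\qquad m=2+\min(\ell,|t|).\tag{4}$$

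*The variance of the magnetization transferred across a bond obeys (4) with $m=2+|t|$.*

The algebraic tools are standard: fusion [9], the inversion relation behind quasilocal charges [10], and the Sutherland relation [11]. Two ideas come from other fields. One is Herman's use of subharmonicity to bound Lyapunov exponents from below [12]. The other is the use of conserved scattering data at complex spectral parameter to obtain bounds uniform in time for classical integrable equations [13]. The main new step is the inequality (7), which lets these ideas act on an entangled many-body state.

*Lyapunov exponent of the monodromy matrix.—* Let $\mathcal V_s$ be an auxiliary space of spin $s/2$, with spin operators $\mathbf A$, and put $\boldsymbol\sigma_j=2\mathbf S_j$. The Lax operator and the monodromy of an interval $I=[x,y]$ are

$$\mathcal L_{s,j}(v)=v+\mathrm i\,\mathbf A\cdot\boldsymbol\sigma_j,\qquad M_{s,I}(v)=\mathcal L_{s,y}(v)\cdots\mathcal L_{s,x}(v).$$

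For intervals of even length we normalize the fundamental monodromy as

$$\Phi_I(\lambda)=\frac{M_{1,I}(\lambda)}{(\lambda^2+3/4)^{|I|/2}}.$$

Its diagonal entries commute with the magnetization $Q_I$ of the interval, and they measure it at large $\lambda$:

$$\Phi_I^{\uparrow\uparrow}=1+\frac{\mathrm iQ_I}{\lambda}+O(\lambda^{-2}),\qquad \Phi_I^{\downarrow\downarrow}=1-\frac{\mathrm iQ_I}{\lambda}+O(\lambda^{-2}).\tag{5}$$

We first work on the open chain $[1,L]$, and omit the label $I$ when it is the whole chain. For an auxiliary matrix $Y$ with operator entries and a state $\varphi$, define

$$\|Y\|_\varphi^2=\sum_{\alpha,\alpha'}\|Y^{\alpha\alpha'}\varphi\|^2.$$

The rate $\gamma(\lambda)=\lim_{L\to\infty}L^{-1}\ln\|\Phi(\lambda)\|_\varphi$ is a quantum analogue of a Lyapunov exponent. We need two facts about this norm, both proved in the Supplementary Material (SM).

First, the growth rate is conserved, and it is small for singlets (SM B). For $|\lambda|\ge2$,

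$$\|\Phi(\lambda)\|_{\Psi(t)}\le e^{2|t|}\,\|\Phi(\lambda)\|_{\Psi}\le\sqrt2\,\exp\!\Big(2|t|+\frac{CL}{|\lambda|^4}\Big).\tag{6}$$

Second, growth in one region cannot be undone by another (SM A). Let $\lambda=u+\mathrm i(s+1)/2$, with $u$ real and $s\ge1$ an integer. Cut the chain into consecutive intervals $I_1,\dots,I_r$ of even length. Let $X_i$ be either diagonal entry of $\Phi_{I_i}(\lambda)$, or the mean of the two. Then, for every state $\varphi$,

$$\|X_1\cdots X_r\,\varphi\|\le (s+2)^{3/2}\prod_{i=1}^r\big(s+6|I_i|\big)\;\|\Phi(\lambda)\|_\varphi.\tag{7}$$

Inequality (7) is a quantum effect. In a classical spin field, an up domain followed by an equal down domain has trivial monodromy, however large the domains are. In the quantum chain such cancellations are limited to a polynomial factor per interval.

These facts suggest the exponent. At $|\lambda|\sim R$, a region with magnetization $k$ amplifies the monodromy by about $e^{k/R}$, while a length $\ell$ supplies only $e^{C\ell/R^4}$. Both exponents are of order one when $k\sim R\sim\ell^{1/4}$. The following lemma, proved in SM C, makes the first of these estimates precise.

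**Sum rule.** *Let $R\ge6$ and $B\ge0$. Let $f$ be holomorphic for $|\lambda|>1$, with $f=1+\mathrm i\mu/\lambda+O(\lambda^{-2})$ at infinity and $\mu$ real. Suppose that*

1. *$\ln|f(u+\mathrm i/2)|\le L/u^4$ for real $|u|\ge1$;*
2. *$\ln|f(\lambda)|\le L$ for $|\lambda|\ge2$;*
3. *$\ln|f(\lambda)|\le B$ whenever $R/3\le|\lambda|\le2R$ and $\mathrm{Im}\,\lambda\in\{\frac12,1,\frac32,\dots\}$.*

*Then $\mu\le\frac{4R}{\pi}\,(B+2L/R^4)$.*

*Squeezed fluctuations.—* We now prove (3). Let $\ell$ be a multiple of $b$, and divide a chain of length $L=n\ell$ into $n$ windows with magnetizations $Q_{(1)},\dots,Q_{(n)}$. Measure all of them in the state $\Psi(t)$. Mark window $i$ with $\epsilon_i=\pm1$ if $\pm Q_{(i)}\ge k$, and set $\epsilon_i=0$ otherwise. Let $\pi_\epsilon$ be the probability of the pattern $\epsilon$, and $|\epsilon|$ its number of marked windows.

Fix a pattern with $\pi_\epsilon>0$. Let $P$ project onto $\epsilon_iQ_{(i)}\ge k$ in every marked window, with no condition on the others. Then $\|P\Psi(t)\|^2\ge\pi_\epsilon$.

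The marked windows and the maximal stretches between them cut the chain into at most $2|\epsilon|+1$ intervals. Assign to these intervals the operators

- $\Phi_I^{\uparrow\uparrow}$ on a window marked $+1$,
- $\Phi_I^{\downarrow\downarrow}$ on a window marked $-1$,
- the mean of the two entries on a stretch.

Let $X(\lambda)$ be their product, which commutes with $P$, and define

$$f(\lambda)=\frac{\langle\Psi(t)|P\,X(\lambda)|\Psi(t)\rangle}{\|P\Psi(t)\|^2}.$$

By (5), the coefficient $\mu$ of this function is the expectation of $\sum_i\epsilon_iQ_{(i)}$ in the normalized state $P\Psi(t)$. Hence $\mu\ge k|\epsilon|$.

Since $[P,X]=0$, we have $|f|\le\|X\|$. This gives conditions 1 and 2, by Eq. (S3) of the SM. We also have

$$|f|\le\pi_\epsilon^{-1/2}\,\|X\Psi(t)\|,$$

to which (7) and (6) apply. For $|\lambda|\le2R$ we have $s<4R$, so that

$$s+6|I|\le6R^4\,e^{|I|/R^4}.$$

The lengths $|I_i|$ add up to $L$, and the line $\mathrm{Im}\,\lambda=1/2$ is already covered by condition 1. Condition 3 therefore holds with

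$$B=C\Big[(|\epsilon|+1)\ln R+\frac{L}{R^4}+|t|\Big]+\frac12\ln\frac1{\pi_\epsilon}.$$

The sum rule now gives, for every $R\ge6$,

$$k|\epsilon|\le CR\Big[(|\epsilon|+1)\ln R+\frac{L}{R^4}+|t|+\ln\frac1{\pi_\epsilon}\Big].\tag{8}$$

We average (8) over patterns. Write $\sum_\epsilon\pi_\epsilon|\epsilon|=np_L$, so that $p_L$ is the mean probability that a window is marked. Compare $\pi_\epsilon$ with the probability distribution $R^{-4|\epsilon|}(1+2R^{-4})^{-n}$. Positivity of relative entropy yields

$$\sum_\epsilon\pi_\epsilon\ln\frac1{\pi_\epsilon}\le4np_L\ln R+\frac{2n}{R^4}.$$

Now divide the averaged inequality by $n$, and let $n\to\infty$ at fixed $\ell$, $t$, $k$ and $R$. By the Lieb–Robinson bound (SM D), $p_L$ tends to the infinite-chain probability $p=\mathrm{Prob}_t(|Q_\ell|\ge k)$. The term containing $t$ drops out, leaving

$$kp\le C_1R\Big[p\ln R+\frac{\ell}{R^4}\Big],$$

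where $C_1\ge1$ depends only on $\psi$. For large $k$, choose $R$ such that $k=2C_1R\ln R$. Then

$$p\le\frac{\ell}{R^4\ln R}\le(2C_1)^4\,\ell\,\frac{(\ln k)^3}{k^4}.$$

For bounded $k$, (3) holds after enlarging $C$. Finally, any interval can be extended to a union of blocks by adding fewer than $2b$ sites, which changes its magnetization by at most $b$. This proves (3) in general.

*Static spin susceptibility.—* For any $k_0\ge2$, integrating the tail (3) gives

$$W^2=\int_0^\infty2k\,\mathrm{Prob}_t(|Q_\ell|\ge k)\,\mathrm dk\le k_0^2+C\ell\,\frac{(\ln k_0)^3}{k_0^2}.$$

The choice $k_0=2(\ell+2)^{1/4}\ln^{3/4}(\ell+2)$ leads to

$$\sup_tW^2(\ell,t)\le C(\ell+2)^{1/2}\ln^{3/2}(\ell+2).\tag{9}$$

Since $Q_\ell$ is a local observable, (3) and (9) pass to every late-time limit point of the state and of its time averages. All such states have

$$\chi=\lim_{\ell\to\infty}\frac{\langle Q_\ell^2\rangle}{\ell}=0,$$

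which is the signature of squeezing proposed in Ref. [3]. Moreover $\zeta\le1/4$, so the fitted value $0.38$ must be a finite-size effect.

The singlet condition is necessary in the following sense. Let $\mathbf S_\ell$ be the total spin of the interval. For singlet blocks, $\langle\mathbf S_\ell^2\rangle=3W^2$ by rotation invariance. For any other block state, $\langle\mathbf S_\ell^2\rangle$ is initially at least of order $\ell$, and the evolution changes $\mathbf S_\ell$ by an operator of norm $O(|t|)$. Among periodic block product states, $\sup_t\langle\mathbf S_\ell^2\rangle$ is thus sub-extensive if and only if the block is a singlet.

*Spin transport.—* Let $\mathcal J(t)$ be the spin current through a bond between two blocks, integrated up to time $t$. For intervals made of whole blocks, SM D shows that

$$W^2(\ell,t)\le4\langle\mathcal J^2\rangle\ \text{ for all }\ell,\qquad \big|W^2(\ell,t)-2\langle\mathcal J^2\rangle\big|\le2\ \text{ for }\ell\ge C(1+|t|).\tag{10}$$

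Inserting (9) at a length $\ell$ of order $1+|t|$ into the second relation bounds $\langle\mathcal J^2\rangle$ as claimed. The first relation and (9) then give (4). Other intervals and bonds differ by operators of norm at most $b$. This completes the proof of the theorem.

Suppose that the scaling form (2) holds with $\zeta>0$. By (10), $W$ stops growing with $\ell$ once $\ell\gtrsim t$, which forces $z\ge1$. Together with $\zeta\le1/4$, this gives

$$\beta\le\tfrac14,\qquad\text{with equality only if }\ \zeta=\tfrac14\ \text{ and }\ z=1.$$

The growth $W^2\sim t^{1/2}$ observed in Ref. [3] saturates this bound. It cannot belong to the diffusive class $(\zeta,z)=(1/2,2)$. If it persists and (2) holds, the dynamical exponent is ballistic.

*Optimality of the exponent.—* Send an auxiliary spin $s/2$, initially maximally mixed, through the dimer state using the unitary proportional to $M_s(\mathrm i/2)$. Then discard it. Scattering maps of this kind are also used in Ref. [8].

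The resulting state has the same $\gamma(\lambda)$ as the dimer state, except possibly at two values of $\lambda$. Its variance on $\ell/2$ consecutive dimers is exactly (SM E)

$$W^2=\frac{s(s+2)}{6}\left[1-\Big(1-\frac{16}{(s+1)^4}\Big)^{\ell/2}\right].\tag{11}$$

For $s=\lceil\ell^{1/4}\rceil$, this is at least a positive constant times $\ell^{1/2}$. No estimate that depends on the state only through $\gamma$ can therefore lower the exponent $1/4$.

*Conclusions.—* We have proved that singlet product states of the Heisenberg chain keep sub-extensive magnetic fluctuations at all times, with roughness and growth exponents at most $1/4$. The tail $k^{-4}$ in (3) is consistent with the $s^{-5}$ decay of the Bethe-string susceptibilities reported in Ref. [3].

We have not proved a matching lower bound for the quench itself, since (11) concerns different states with the same Lyapunov exponent. The equalities $\zeta=\beta=1/4$ and $z=1$ thus remain a conjecture, and the logarithms in (3) and (4) may not be optimal. We make no claim about anisotropic chains. Quantum gas microscopes have measured $W(\ell,t)$ in spin chains [6] and could test the conjecture.

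---

# Supplementary Material

## A. Fused monodromy matrices

Here we prove (7). The symbol $\|\cdot\|$ denotes the operator norm, and $Y^{\mathsf t}$ is the transpose in the auxiliary space only. We use $\|Y^{\mathsf t}\|_\varphi=\|Y\|_\varphi$, $\|Y'Y\|_\varphi\le\|Y'\|\,\|Y\|_\varphi$, and $\|Y^{\mathsf t}\|\le(s+1)\|Y\|$ on $\mathcal V_s$. For real $u$, put

$$\omega_s=\sqrt{u^2+(s+1)^2/4}.$$

*Unitarity, crossing and inversion.* The Hermitian operator $Z=\mathbf A\cdot\boldsymbol\sigma+\frac12$ satisfies $Z^2=(s+1)^2/4$, and $\mathcal L_s(v)=v-\frac{\mathrm i}2+\mathrm iZ$.

There is a unitary $\mathcal C$ on $\mathcal V_s$ with $\mathcal C\mathbf A^{\mathsf t}\mathcal C^{-1}=-\mathbf A$. The crossed monodromy $\bar M_{s,I}(v)=\mathcal CM_{s,I}(v)^{\mathsf t}\mathcal C^{-1}$ is the product of the factors $v+\frac{\mathrm i}2-\mathrm iZ_j$ in reversed order.

Since $(u\pm\mathrm iZ)/\omega_s$ is unitary, so are $M_{s,I}(u+\frac{\mathrm i}2)$ and $\bar M_{s,I}(u-\frac{\mathrm i}2)$ after division by $\omega_s^{|I|}$. Hence

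$$\|M_{s,I}(u+\tfrac{\mathrm i}2)\|=\omega_s^{|I|},\qquad\|M_{s,I}(u-\tfrac{\mathrm i}2)\|\le(s+1)\,\omega_s^{|I|}.\tag{S1}$$

Multiplying the factors in pairs gives the inversion relation

$$M_{s,I}(u)\,\bar M_{s,I}(u-\mathrm i)=\Big[(u-\tfrac{\mathrm i}2)^2+\tfrac{(s+1)^2}{4}\Big]^{|I|}.\tag{S2}$$

The bracket has modulus $\nu=\omega_{s-1}\omega_{s+1}$.

For $\lambda=u+\mathrm i/2$ we have $|\lambda^2+\frac34|^2=(u^2+1)^2-\frac34$. For general $\lambda$ we have $\|\mathcal L_1(\lambda)\|\le|\lambda|+\frac32$. It follows that

$$\begin{aligned}\|\Phi_I(u+\tfrac{\mathrm i}2)\|&=\Big[1-\frac{3}{4(u^2+1)^2}\Big]^{-|I|/4}\le e^{|I|/u^4}&&(|u|\ge1),\\ \|\Phi_I(\lambda)\|&\le2^{|I|}&&(|\lambda|\ge2).\end{aligned}\tag{S3}$$

*Fusion.* Let $s\ge1$. Let $\mathbf a$ act on $\mathcal V_1$ and $\mathbf A$ on $\mathcal V_s$, and put $\mathbf J=\mathbf a+\mathbf A$ and $\lambda-v=\mathrm i\kappa$. Using $[\mathbf a\cdot\mathbf A,\mathbf a]=\mathrm i\,\mathbf a\times\mathbf A$, we find

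$$\mathcal L_1(\lambda)\mathcal L_s(v)=\lambda v-\mathbf a\cdot\mathbf A+\boldsymbol\sigma\cdot\big(\mathrm i\lambda\mathbf J+\kappa\,\mathbf a-[\mathbf a\cdot\mathbf A,\mathbf a]\big).\tag{S4}$$

The product in the opposite order differs only in the sign of the commutator.

Let $\Pi_\pm$ project onto $\mathcal V_{s\pm1}\subset\mathcal V_1\otimes\mathcal V_s$. On these subspaces $\mathbf a\cdot\mathbf A$ equals $s/4$ and $-(s+2)/4$, respectively, and $\Pi_\pm\mathbf a\,\Pi_\pm=\pm\mathbf J\,\Pi_\pm/(s+1)$. The off-diagonal blocks of (S4) are

$$(\kappa\mp\kappa_0)\,\Pi_\pm(\mathbf a\cdot\boldsymbol\sigma)\Pi_\mp,\qquad\kappa_0=\frac{s+1}2.\tag{S5}$$

At $\kappa=\kappa_0$, both orderings are therefore block triangular. Their diagonal blocks are

$$(\lambda-\tfrac{\mathrm i}2)\,\mathcal L_{s+1}(v+\tfrac{\mathrm i}2)\qquad\text{and}\qquad(\lambda+\tfrac{\mathrm i}2)\,\mathcal L_{s-1}(v-\tfrac{\mathrm i}2),\tag{S6}$$

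and the remaining block has norm at most $\frac32(s+1)$.

*Bound on a fused product.* Take $v=u$ real and $\lambda=u+\mathrm i(s+1)/2$, so that $|\lambda\mp\frac{\mathrm i}2|=\omega_{s\mp1}$. The operator $M_{1,I}(\lambda)M_{s,I}(u)$ is the ordered product of the triangular matrices (S4).

By (S1) and (S6), a product of $d$ consecutive diagonal blocks has norm $\nu^d$ on $\mathcal V_{s+1}$, and at most $s\nu^d$ on $\mathcal V_{s-1}$. The off-diagonal block of the full product is a sum of $|I|$ terms. Each has norm at most $\frac32s(s+1)\nu^{|I|-1}$. Since $\nu\ge s(s+2)/4$, we obtain

$$\|M_{1,I}(\lambda)\,M_{s,I}(u)\|\le(s+6|I|)\,\nu^{|I|}.\tag{S7}$$

*Absence of cancellations.* Let $\tilde X_i$ be a diagonal entry of $M_{1,I_i}(\lambda)$, or the mean of the two, and let $\tilde X=\prod_i\tilde X_i$. Each $\tilde X_iM_{s,I_i}(u)$ obeys the bound (S7). Also, $\tilde X_i$ commutes with the monodromies of all other intervals. Therefore

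$$\|\tilde XM_s(u)\|\le\nu^L\prod_i(s+6|I_i|).$$

Apply this to the vector $\bar M_s(u-\mathrm i)(e\otimes\varphi)$, where $e\in\mathcal V_s$ is a unit vector. By (S2),

$$\|\tilde X\varphi\|\le\prod_i(s+6|I_i|)\;\|M_s(u-\mathrm i)\|_\varphi.\tag{S8}$$

Now use fusion in the opposite order, with $s$ replaced by $s+1$ and $v=u-\mathrm i/2$. The corresponding value of $\lambda$ is unchanged. By (S6), the operator $(\lambda+\frac{\mathrm i}2)^LM_s(u-\mathrm i)$ is a diagonal block of $M_{s+1}(u-\frac{\mathrm i}2)M_1(\lambda)$. With (S1), this gives

$$\omega_{s+1}^L\,\|M_s(u-\mathrm i)\|_\varphi\le(s+2)\,\omega_{s+1}^L\,\sqrt{s+2}\;\|M_1(\lambda)\|_\varphi.$$

The square root comes from the identity on $\mathcal V_{s+1}$ that accompanies $M_1$. Inserting this into (S8) and dividing by $|\lambda^2+\frac34|^{L/2}$ proves (7).

## B. Growth of the monodromy after the quench

Here we prove (6). Throughout this section $s=1$, and we omit that label.

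*Conservation.* Let $\mathsf P$ denote the exchange of two spins, and let $a$ label the auxiliary one. Then $\mathcal L_j=\lambda-\frac{\mathrm i}2+\mathrm i\mathsf P_{aj}$, and $H=\frac12\sum_j\mathsf P_{j,j+1}$ up to a constant. Direct multiplication gives the Sutherland relation

$$[\mathsf P_{j,j+1},\mathcal L_{j+1}\mathcal L_j]=\mathsf P_{aj}-\mathsf P_{a,j+1}=\mathrm i(\mathcal L_{j+1}-\mathcal L_j).$$

On the open chain the sum over bonds telescopes:

$$[H,M]=\tfrac{\mathrm i}2\big(M_{[2,L]}-M_{[1,L-1]}\big).$$

Now $M_{[1,L-1]}=\mathcal L_L^{-1}M$ and $M_{[2,L]}^{\mathsf t}=(\mathcal L_1^{\mathsf t})^{-1}M^{\mathsf t}$, where the subscripts are site labels. For $|\lambda|\ge2$, both inverses have norm at most $(|\lambda|-\frac32)^{-1}\le2$.

Hence $\|[H,M]\|_\varphi\le2\|M\|_\varphi$ for every $\varphi$. The time derivative of $\|M\|_{\Psi(t)}$ is at most $\|[H,M]\|_{\Psi(t)}$ in modulus. Grönwall's inequality gives the first half of (6).

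*Initial value.* Let $\Phi_b$ be the normalized monodromy of one block. It is $SU(2)$ invariant and $\psi$ is a singlet, so the following auxiliary matrices are scalars:

$$\langle\psi|\Phi_b|\psi\rangle=\alpha(\lambda)\,\mathbb 1,\qquad\langle\psi|\Phi_b^\dagger\Phi_b|\psi\rangle=g(\lambda)\,\mathbb 1.$$

Contracting one block at a time gives $\|\Phi\|_\Psi^2=2g^{L/b}$.

The $1/\lambda$ term of $\Phi_b$ is linear in the total spin of the block, so it annihilates $\psi$. Thus $(\Phi_b-1)(e\otimes\psi)=O(\lambda^{-2})$, and

$$g=|\alpha|^2+O(|\lambda|^{-4}),\qquad\alpha=1+c_2\lambda^{-2}+c_3\lambda^{-3}+O(\lambda^{-4}).$$

Taking the adjoint of every entry turns $\mathcal L(\lambda)$ into $\mathcal C^{-1}\mathcal L(\bar\lambda)\,\mathcal C$. The auxiliary trace of $\Phi_b$ is therefore Hermitian for real $\lambda$, so $c_2$ and $c_3$ are real.

On the line $\lambda=u+\mathrm i/2$, the operator $\Phi_b$ is a multiple of a unitary, and (S3) gives $g=1+O(u^{-4})$. On the same line, the expansion above gives

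$$g=1+2c_2u^{-2}+2c_3u^{-3}+O(u^{-4}).$$

Hence $c_2=c_3=0$. It follows that $g\le1+C|\lambda|^{-4}$ for $|\lambda|\ge2$, which is the second half of (6).

## C. The sum rule

The function $\ln|f|$ is subharmonic. We first bound it on a semicircle, and then at infinity.

*Bound on a semicircle.* Let $\lambda_0=x_0+\mathrm iy_0$ satisfy $|\lambda_0-\mathrm i/2|=R$ and $y_0\ge1/2$. It lies between two consecutive lines of condition 3. Let $y_c$ be the height midway between them.

For $R\ge6$, the rectangle $|x-x_0|\le R/2$, $|y-y_c|\le1/4$ is contained in $R/3\le|\lambda|\le2R$. On its boundary, $\ln|f|$ is at most the harmonic function

$$B+\sqrt2\,L\;\frac{\cosh\pi(x-x_0)\,\cos\pi(y-y_c)}{\cosh(\pi R/2)}.$$

This follows from condition 3 on the horizontal sides, and from condition 2 on the vertical sides. The maximum principle gives

$$\ln|f(\lambda_0)|\le B+\frac{\sqrt2\,L}{\cosh(\pi R/2)}\le B+\frac L{R^4}.$$

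*Bound at infinity.* Put $w=\lambda-\mathrm i/2$, and consider the domain $\mathrm{Im}\,w>0$, $|w|>R$. There $\ln|f|$ is bounded above, and the function

$$\Big(B+\frac{2L}{R^4}\Big)\frac2\pi\arg\frac{w-R}{w+R}+L\,\mathrm{Re}\,w^{-4}$$

is bounded and harmonic. It equals $L/w^4$ on the real boundary, and it is at least $B+L/R^4$ on the semicircle. By condition 1 and the previous step, it dominates $\ln|f|$ on the boundary, apart from the points $\pm R$ and $\infty$. It therefore dominates $\ln|f|$ throughout the domain.

At $w=\mathrm i\eta$ with $\eta\to\infty$, we have

$$\ln|f|=\frac\mu\eta+O(\eta^{-2}),\qquad\arg\frac{w-R}{w+R}=2\arctan\frac R\eta.$$

Comparing the coefficients of $1/\eta$ proves the sum rule.

## D. Transferred magnetization

We use the Lieb–Robinson bound [14] in the following form. Let $O$ be supported on an interval $\Lambda$. Its evolution $O(t)$ differs in norm by at most

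$$C\,|\Lambda|\,\|O\|\,e^{-c(d-v_{\rm LR}|t|)}$$

from its evolution under $H$ restricted to the sites within distance $d$ of $\Lambda$. Here $c$ and $v_{\rm LR}$ are positive constants. In particular, windows far from the ends of the open chain have the statistics of the infinite chain. This justifies the limit $p_L\to p$ in the main text.

Let $[1,\ell]$ be a union of blocks, and let $\mathcal J_x$ be the integrated current through the bond $(x,x+1)$. The continuity equation reads $Q_\ell(t)-Q_\ell=\mathcal J_0-\mathcal J_\ell$. Since $Q_\ell\Psi=0$ and $\Psi$ is invariant under translation by $b$ sites,

$$W^2(\ell,t)=2\langle\mathcal J_0^2\rangle-2\,\mathrm{Re}\langle\mathcal J_0\mathcal J_\ell\rangle.$$

The Cauchy–Schwarz inequality gives the first part of (10).

For the second part, note that $\|\mathcal J_x\|\le C|t|$, and that $\langle\mathcal J_x\rangle=0$ by rotation invariance. Apply the Lieb–Robinson bound with $d=\ell/3$. For $\ell$ large compared with $b$, the two truncated currents act on different blocks and are uncorrelated. Hence

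$$|\langle\mathcal J_0\mathcal J_\ell\rangle|\le Ct^2e^{-c(\ell/3-v_{\rm LR}|t|)}.$$

This is at most $1$ once $\ell$ exceeds a sufficiently large multiple of $1+|t|$.

## E. Scattered dimer states

*Lyapunov exponent.* By (S5), the auxiliary matrix $\mathcal R=(\kappa+\kappa_0)\Pi_++(\kappa-\kappa_0)\Pi_-$ intertwines the two orderings of (S4). Therefore

$$\mathcal R\,M_1(\lambda)M_s(v)=M_s(v)M_1(\lambda)\,\mathcal R.$$

Take $v=\mathrm i/2$, where $U=M_s(v)/\omega^L$ is unitary, with $\omega=(s+1)/2$. Define the norm of $\Phi$ in a mixed state by averaging its square. In the scattered state it equals $(s+1)^{-1/2}\|\Phi U\|_\Psi$, whereas $(s+1)^{-1/2}\|U\Phi\|_\Psi=\|\Phi\|_\Psi$.

These two quantities differ at most by the factor $\|\mathcal R\|\,\|\mathcal R^{-1}\|$. It is independent of $L$, and finite unless $\kappa=\pm\kappa_0$. Hence $\gamma$ is unchanged away from these two points.

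*Variance.* Let $\psi$ be the singlet on sites $1$ and $2$. From $\boldsymbol\sigma_2\psi=-\boldsymbol\sigma_1\psi$ and $\mathbf A\times\mathbf A=\mathrm i\mathbf A$, we get

$$\mathcal L_{s,2}\mathcal L_{s,1}(e\otimes\psi)=(v^2+\mathbf A^2)\,e\otimes\psi+\sum_cA^ce\otimes\sigma_1^c\psi.$$

The four vectors $\psi$ and $\sigma_1^c\psi$ are orthonormal. Each dimer thus acts on the auxiliary spin as a unital channel, with Kraus operators $(v^2+\mathbf A^2)/\omega^2$ and $A^c/\omega^2$. Since $\sum_cA^cA^zA^c=(\mathbf A^2-1)A^z$, this channel multiplies $A^z$ by $1-\omega^{-4}$.

The auxiliary spin enters the window maximally mixed and uncorrelated with it. Scattering inside the window conserves $Q_\ell+A^z$, and initially $Q_\ell=0$. The final magnetization is therefore the difference between the incoming and outgoing $A^z$. Its second moment is

$$2\langle(A^z)^2\rangle\big[1-(1-\omega^{-4})^{\ell/2}\big].$$

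With $\langle(A^z)^2\rangle=s(s+2)/12$, this is (11).
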